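# RUIN PROBABILITIES AND DECOMPOSITIONS FOR PERTURBED RISK PROCESSES WITH ARBITRARY CLAIMS

Claude

*Autonomous unpublished manuscript*

We consider a risk process perturbed by a spectrally negative Lévy process, in which the cumulative claims form an arbitrary nondecreasing process independent of the perturbation. We express the survival probability, and for pure jump claims the joint law of all modified ladder heights, through an unperturbed risk process. The Pollaczek–Hinchin formula and decomposition of Huzak, Perman, Šikić and Vondraček are the special case of subordinator claims. As applications we obtain a Spitzer formula for renewal claims, a perturbed ballot theorem, and the law of the first ladder step for stationary claims. If the perturbation has positive jumps, the decomposition fails and we prove an inequality in its place.

*AMS 2020 subject classifications.* Primary 60G51; secondary 60G10, 60K25, 91G05.

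*Key words and phrases.* Risk theory, ruin probability, Pollaczek–Hinchin formula, modified ladder epochs, ballot theorem, spectrally negative Lévy process.

**1. Introduction.** An insurer who collects premiums at rate $c>0$ and pays claims of total size $C(t)$ up to time $t$ has net gain $ct-C(t)$. In the Cramér–Lundberg model $C$ is a compound Poisson process, and the probability of avoiding ruin is given by the Pollaczek–Hinchin formula. A perturbed risk process is obtained by adding an independent Lévy process $Z$ with mean zero. The process and its survival probability are
$$X(t)=ct-C(t)+Z(t),\qquad \theta(x)=\mathbb P(X(t)\ge -x\text{ for all }t\ge0).$$

Dufresne and Gerber [5] treated Brownian perturbations, and Furrer [6] treated stable ones. Huzak, Perman, Šikić and Vondraček [10] allowed any $Z$ without positive jumps, and any driftless subordinator $C$ with $\rho:=\mathbb EC(1)/c<1$. They proved that
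$$\theta(x)=(1-\rho)\sum_{n=0}^\infty\rho^n\,(G^{(n+1)*}*H^{n*})(x),\tag{1.1}$$
where $G$ is the distribution function of $\sup_t(-ct-Z(t))$ and $H$ is the normalized integrated tail of the Lévy measure of $C$. They also explained (1.1) by cutting the path of $\widehat X=-X$ at the modified ladder epochs, the times at which a claim carries $\widehat X$ above its previous supremum. The first such epoch $\sigma$ is finite with probability $\rho$, the overshoot at $\sigma$ has law $H$, and the supremum before $\sigma$ has law $G$ regardless of $C$.

Several extensions keep the assumption that $C$ is a subordinator. Song and Vondraček [17] allowed two-sided perturbations and characterized when the modified ladder epochs are discrete. Geček Tuđen [8] considered an exponential time horizon. Geček Tuđen and Vondraček [9] showed that the supremum before $\sigma$ still has law $G$ when $\rho=1$. They also showed that this identity can fail when $\rho>1$, or when $ct+Z(t)$ does not creep upwards.

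Less is known for other claim processes. Schmidli [16] found the law of the first modified ladder step when the claims form a stationary ergodic marked point process, extending results for the unperturbed model in [1] and [14]. For renewal claims, transforms have been computed for special interclaim distributions, such as generalized Erlang [13] and Coxian [20].

The goal of this paper is to remove all distributional assumptions on the claims. Put $Y(t)=ct+Z(t)$, let $\psi$ be its Laplace exponent, and let $\tau(a)$ be its first passage time above $a$. Consider the *unperturbed* risk process
$$t-\tau(C(t)).$$
It has unit premium rate, and a claim of size $a$ has been replaced by an independent copy of the time that $Y$ needs to earn $a$. Let $\theta_0$ be its survival probability. Our first result, proved in Section 3, is that for every nondecreasing $C$ independent of $Z$,
$$\int_0^\infty e^{-\beta x}\theta(x)\,dx=c\int_0^\infty e^{-\psi(\beta)u}\theta_0(u)\,du,\qquad\beta>0.\tag{1.2}$$
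No stationarity, moment or net profit condition is needed, and there is a version for every finite horizon. Thus a solution of the unperturbed problem gives a solution of the perturbed one. For subordinators, (1.2) reduces to (1.1). For renewal claims it gives a Spitzer formula for $\theta$, with arbitrary interclaim and claim distributions.

In Section 4 we give the corresponding decomposition for an arbitrary pure jump $C$. The modified ladder epochs of $\widehat X$ have the law of the ordinary ladder epochs of $\tau(C(t))-t$, and we describe the joint law of all modified ladder heights. The part of the supremum gained after these epochs always has law $G$ and is independent of the rest.

Section 5 contains two applications. If $C$ has cyclically stationary increments on $[0,t]$, then
$$\mathbb P(\text{no modified ladder epoch in }(0,t]\mid C(t)=a)=\mathbb E\Big(1-\frac{\tau(a)}t\Big)^+,\tag{1.3}$$
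which for $Z=0$ is the ballot theorem of Takács [19]. If $C$ has stationary increments, the description of the first ladder step in [10] remains valid, even with infinitely many claims in bounded intervals, without ergodicity, and in the critical case. In Section 6 we show that the absence of positive jumps in $Z$ is necessary. For two-sided perturbations we obtain a stochastic inequality, but no exact formula.

Some of the ideas have relatives in queueing theory. Replacing an amount of work by the time needed to clear it is an old device; compare the completion times of Gaver [7]. In steady state, $G$ appears as a convolution factor for Lévy storage processes with secondary jumps; see Kella and Whitt [12] and Boxma and Kella [4]. The inductions in Sections 3 and 4 are intertwining arguments in the spirit of Rogers and Pitman [15].

**2. Setting and notation.** Let $c>0$, let $Z$ be a Lévy process with $\mathbb EZ(1)=0$, and put $Y(t)=ct+Z(t)$. Until Section 6 we assume that $Z$ has no positive jumps. The case $Z=0$ is allowed. We use the same symbol for a distribution function and its measure. The facts on $Y$ listed below can be found in [3], Chapters VI and VII.

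The Laplace exponent $\psi(\beta)=\log\mathbb Ee^{\beta Y(1)}$ is an increasing bijection of $[0,\infty)$, whose inverse we denote by $\Phi$. The law $G$ of $\sup_{t\ge0}(-Y(t))$ has Laplace transform
$$\mathcal LG(\beta)=\frac{c\beta}{\psi(\beta)}.\tag{2.1}$$
Define
$$S(u)=\sup_{s\le u}Y(s),\qquad D(u)=S(u)-Y(u),\qquad \tau(a)=\inf\{u:Y(u)>a\}.$$
Then $\tau$ is a subordinator, $Y(\tau(a))=a$, and
$$\mathbb Ee^{-\psi(\beta)\tau(a)}=e^{-\beta a},\qquad \mathbb E\tau(a)=a/c.\tag{2.2}$$
Since $S$ is continuous and $\tau$ has no fixed jumps, for each $a>0$ we have almost surely
$$S(u)\ge a\iff\tau(a)\le u\qquad\text{for all }u\ge0.\tag{2.3}$$

The claim process $C$ is any finite, nondecreasing, right-continuous process with $C(0)=0$ that is independent of $Z$. Put
$$X=Y-C,\qquad \widehat X=-X,\qquad \widehat S(t)=\sup_{s\le t}\widehat X(s),\qquad R=\widehat S-\widehat X,$$
so that $\theta(x)=\mathbb P(\widehat S(\infty)\le x)$. The *auxiliary model* is defined by
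$$A(t)=\tau(C(t)),\qquad M(t)=\sup_{s\le t}(A(s)-s),\qquad V(t)=M(t)-A(t)+t,$$
and $\theta_0(u)=\mathbb P(M(\infty)\le u)$. Given $C$, the process $A$ has independent increments, and $A(t)-A(s)$ has the law of $\tau(C(t)-C(s))$. Only the joint law of $(C,A)$ will matter. Both $\widehat S(\infty)$ and $M(\infty)$ may be infinite, and we set $e^{-\infty}=0$.

Let $Q_u$ be the law of $(D(u),S(u))$, and write $Q_uf=\int f\,dQ_u$. By time reversal, $Q_u$ is also the law of $(\widehat S(u),R(u))$ when $C=0$. In particular, its first marginal converges to $G$ as $u\to\infty$.

LEMMA 2.1. *Let $u,s,\beta\ge0$ and $a>0$.*

(i) *If $(\ell,r)$ and $(\ell',r')$ are independent with laws $Q_u$ and $Q_s$, then*
$$\big(\ell+(\ell'-r)^+,\ r'+(r-\ell')^+\big)\tag{2.4}$$
*has law $Q_{u+s}$.*

(ii) *On $\{\tau(a)\le u\}$, the conditional law of $(D(u),S(u)-a)$ given $\tau(a)$ is $Q_{u-\tau(a)}$.*

(iii) $\mathbb E[e^{-\beta(a-Y(u))};S(u)<a]=\mathbb E[e^{-\psi(\beta)(\tau(a)-u)};\tau(a)>u]$.

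PROOF. Suppose that $(\widehat S,R)$ equals $(\ell,r)$ at the start of an interval without claims, and that the same pair computed from the increments over that interval is $(\ell',r')$. Then $(\widehat S,R)$ equals (2.4) at the end of the interval. Taking $C=0$ gives (i).

Part (ii) is the strong Markov property at $\tau(a)$, where $Y=S=a$.

For (iii), note that on $\{\tau(a)>u\}$ the variable $\tau(a)-u$ is the passage time of $Y(u+\cdot)-Y(u)$ above $a-Y(u)$. Now use the Markov property, (2.2) and (2.3). □

**3. The transform of the survival probability.** We compare the pair $(\widehat S,R)$ with the pair $(M,V)$. For fixed $\beta\ge0$ and bounded Borel $f$, put
$$\Lambda f(v)=\mathbb E\big[e^{-\beta D(v)}f(S(v))\big],\qquad v\ge0.$$
This function does not involve the claims.

THEOREM 3.1. *Let $C$ be an arbitrary claim process. For $t\ge0$, $\beta\ge0$ and bounded continuous $f$,*
$$\mathbb E\big[e^{-\beta\widehat S(t)}f(R(t))\big]=\mathbb E\big[e^{-\psi(\beta)M(t)}\Lambda f(V(t))\big].\tag{3.1}$$
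*Moreover, for $\beta>0$,*
$$\mathbb Ee^{-\beta\widehat S(\infty)}=\frac{c\beta}{\psi(\beta)}\,\mathbb Ee^{-\psi(\beta)M(\infty)}.\tag{3.2}$$
*Equivalently, (1.2) holds.*

PROOF. By conditioning we may take $C$ deterministic. Write $q=\psi(\beta)$.

Suppose first that $C$ is a step function with finitely many jumps. We prove (3.1) for all bounded Borel $f$ by moving forward in time. It is trivial at time $0$.

Assume that (3.1) holds at $t$ and that $C$ is constant on $[t,t+s)$. With $(\ell',r')$ of law $Q_s$, put
$$f_s(r)=\mathbb E\big[e^{-\beta(\ell'-r)^+}f(r'+(r-\ell')^+)\big].$$
By the update rule (2.4), the left side of (3.1) at $(t+s)-$ equals
$$\mathbb E\big[e^{-\beta\widehat S(t)}f_s(R(t))\big]=\mathbb E\big[e^{-qM(t)}\Lambda f_s(V(t))\big].$$
Lemma 2.1(i) gives $\Lambda f_s(v)=\Lambda f(v+s)$. Over the same interval $M$ stays constant and $V$ grows by $s$. Hence (3.1) holds at $(t+s)-$.

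Assume next that (3.1) holds at $t-$ and that $\Delta C(t)=a>0$. Almost surely $Y$ is continuous at $t$, so
$$\Delta\widehat S(t)=(a-R(t-))^+,\qquad R(t)=(R(t-)-a)^+.$$
The left side of (3.1) at $t$ therefore equals $\mathbb E[e^{-qM(t-)}\Lambda f^a(V(t-))]$, where $f^a(r)=e^{-\beta(a-r)^+}f((r-a)^+)$. By Lemma 2.1(ii) and (iii), and since $\Lambda f(0)=f(0)$,
$$\begin{aligned}\Lambda f^a(v)&=f(0)\,\mathbb E\big[e^{-\beta(a-Y(v))};S(v)<a\big]+\mathbb E\big[e^{-\beta D(v)}f(S(v)-a);S(v)\ge a\big]\\&=\mathbb E\big[e^{-q(\tau(a)-v)^+}\Lambda f((v-\tau(a))^+)\big].\end{aligned}$$
The jump $\xi=\Delta A(t)$ has the law of $\tau(a)$ and is independent of the past of $A$. Also $\Delta M(t)=(\xi-V(t-))^+$ and $V(t)=(V(t-)-\xi)^+$. Hence (3.1) holds at $t$.

For general $C$ and fixed $t>0$, let $C_n$ be the step function on $[0,t]$ that agrees with $C$ on the grid $\{kt2^{-n}:0\le k\le2^n\}$ and is constant between grid points. The corresponding supremum $\widehat S_n(t)$ lies between the maximum of $\widehat X$ over the grid and $\widehat S(t)$. By right-continuity it converges to $\widehat S(t)$. In the same way $M_n(t)\to M(t)$. Since $C_n(t)=C(t)$, we also have $R_n(t)\to R(t)$ and $V_n(t)\to V(t)$. For continuous $f$ the function $\Lambda f$ is continuous, so (3.1) follows by bounded convergence.

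Finally, apply (3.1) with $f=1$ to the claim process $C(\cdot\wedge T)$ and let $t\to\infty$. For this process $V(t)\to\infty$, and $\Lambda1(v)\to\mathcal LG(\beta)$ as $v\to\infty$. This proves (3.2) for $C(\cdot\wedge T)$. As $T\to\infty$, both suprema increase to those for $C$, which gives (3.2). Division by $\beta$ gives (1.2). □

REMARK 3.2. Let $C$ be a driftless subordinator with Laplace exponent $\Phi_C$ and $\rho<1$. Then $t-A(t)$ is a spectrally negative Lévy process with exponent $q-\Phi_C(\Phi(q))$ and mean $1-\rho$. Applying (2.1) to it turns (3.2) into
$$\mathbb Ee^{-\beta\widehat S(\infty)}=\frac{(1-\rho)c\beta}{\psi(\beta)-\Phi_C(\beta)}=\frac{(1-\rho)\mathcal LG(\beta)}{1-\rho\,\mathcal LG(\beta)\mathcal LH(\beta)},$$
which is the transform of (1.1).

We next solve the perturbed Sparre Andersen model. Suppose that claims occur only at times $0=T_0<T_1<T_2<\cdots$, other than $T_0$, and that the pairs $(T_n-T_{n-1},\Delta C(T_n))$ are i.i.d. A claim may depend on the waiting time before it. Define a measure on $(0,\infty)$ by
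$$\Gamma(dx)=\sum_{n=1}^\infty\frac1n\,\mathbb P\big(\widehat X(T_n)\in dx,\ S(T_n)<C(T_n)\big).$$

COROLLARY 3.3. *If $\mathbb EC(T_1)<c\,\mathbb ET_1$, then $\Gamma$ has finite total mass $|\Gamma|$, and*
$$\theta(x)=e^{-|\Gamma|}\sum_{k=0}^\infty\frac1{k!}\,(G*\Gamma^{k*})(x),\qquad x\ge0.$$

PROOF. The sequence $W_n=A(T_n)-T_n$ is a random walk with negative mean, and its maximum is $M(\infty)$. By Spitzer's identity [18], $\sum_nn^{-1}\mathbb P(W_n>0)<\infty$ and
$$\mathbb Ee^{-qM(\infty)}=\exp\Big\{-\sum_{n=1}^\infty\frac1n\,\mathbb E\big[1-e^{-qW_n};W_n>0\big]\Big\}.$$
Take $q=\psi(\beta)$ and apply Lemma 2.1(iii) conditionally on $C$. This shows that $|\Gamma|=\sum_nn^{-1}\mathbb P(W_n>0)$, and that the sum in the exponent equals $\int(1-e^{-\beta x})\,\Gamma(dx)$. Now use (3.2). □

**4. Decomposition at the modified ladder epochs.** From now on $C$ is a pure jump process,
$$C(t)=\sum_{i:\,t_i\le t}a_i,$$
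with distinct times $t_i>0$ and sizes $a_i>0$. The times may be dense, and they are enumerated in any order. In this section we condition on $C$, so the $t_i$ and $a_i$ are constants. Almost surely $Y$ is continuous at every $t_i$.

Put $J_i=(a_i-R(t_i-))^+$. We call $t_i$ a *modified ladder epoch* if $J_i>0$, and we let $\sigma$ be the infimum of these epochs. They need not be discrete, so we define the ladder heights without ordering them. For $t\le\infty$ let
$$K(t)=\sup\{\widehat S(t_j):t_j\le t,\ J_j>0\},\qquad\sup\emptyset=0,$$
and let $K_i^-$ be the same supremum taken over $t_j<t_i$. Set
$$L_i=(\widehat S(t_i-)-K_i^-)\,\mathbf 1_{\{J_i>0\}},\qquad L(t)=\widehat S(t)-K(t),$$
where $L(\infty)$ is defined on $\{K(\infty)<\infty\}$. Thus $J_i$ is the overshoot at $t_i$, and $L_i$ is the gain of the supremum between the earlier modified ladder epochs and $t_i$. The variable $L(t)$ is the gain after all such epochs up to $t$.

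We realize the auxiliary model as follows. Let $Y_0,Y_1,\dots$ be independent copies of $Y$, with associated processes $S_i,D_i,\tau_i$. Put
$$\xi_i=\tau_i(a_i),\qquad A(t)=\sum_{t_i\le t}\xi_i,\qquad U_i=V(t_i-).$$
The sum is finite because its mean is $C(t)/c$, and $A$ has the law described in Section 2. The time $t_i$ is a ladder epoch of $A(t)-t$ exactly when $\xi_i>U_i$. Define
$$(L_i',J_i')=\big(D_i(U_i),\ a_i-S_i(U_i)\big)\,\mathbf 1_{\{\xi_i>U_i\}}.\tag{4.1}$$
By (2.3), $J_i'>0$ if and only if $\xi_i>U_i$.

THEOREM 4.1. *For every pure jump claim process the following assertions hold.*

(i) *For each $t<\infty$,*
$$\big((L_i,J_i)_{t_i\le t},\,L(t),\,R(t)\big)\overset d=\big((L_i',J_i')_{t_i\le t},\,D_0(V(t)),\,S_0(V(t))\big).\tag{4.2}$$

(ii) *For each $t\le\infty$, almost surely,*
$$K(t)=\sum_{t_i\le t}(L_i+J_i),\qquad M(t)=\sum_{t_i\le t}(\xi_i-U_i)^+.\tag{4.3}$$

(iii) *On $\{K(\infty)<\infty\}$, the conditional law of $L(\infty)$ given all the pairs $(L_i,J_i)$ is $G$.*

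*Consequently,*
$$\theta(x)=\mathbb E\,G\Big(x-\sum_{i:\,\xi_i>U_i}\big(a_i-Y_i(U_i)\big)\Big).\tag{4.4}$$

PROOF. Suppose first that there are finitely many claims. Then (ii) is clear. Write $\mathcal D(t)=(L_i,J_i)_{t_i\le t}$ and $\mathcal D'(t)=(L_i',J_i')_{t_i\le t}$. Assertion (i) says that, for bounded Borel $F$ and $f$,
$$\mathbb E\big[F(\mathcal D(t))f(L(t),R(t))\big]=\mathbb E\big[F(\mathcal D'(t))\,Q_{V(t)}f\big].\tag{4.5}$$
This holds at $t=0$. Between claims, $\mathcal D$, $\mathcal D'$ and $K$ are constant, the pair $(L,R)$ is updated by (2.4), and $V$ grows at unit rate. So Lemma 2.1(i) preserves (4.5).

Assume that (4.5) holds at $t_i-$, and write $(\ell,r)=(L(t_i-),R(t_i-))$. Then
$$(L_i,J_i,L(t_i),R(t_i))=\begin{cases}(\ell,\ a_i-r,\ 0,\ 0),&r<a_i,\\(0,\ 0,\ \ell,\ r-a_i),&r\ge a_i.\end{cases}$$
The process $Y_i$ is independent of $(\mathcal D'(t_i-),U_i)$. By the induction hypothesis we may therefore replace $(\mathcal D(t_i-),\ell,r)$ with $(\mathcal D'(t_i-),D_i(U_i),S_i(U_i))$. The first two coordinates above then become $(L_i',J_i')$.

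In the first case $\xi_i>U_i$, so $V(t_i)=0$, and $Q_0$ is the point mass at $(0,0)$. In the second case $V(t_i)=U_i-\xi_i$, and by Lemma 2.1(ii) the pair $(\ell,r-a_i)$ has conditional law $Q_{V(t_i)}$. Thus (4.5) holds at $t_i$, and (i) is proved. After the last claim $V(t)\to\infty$, so letting $t\to\infty$ in (4.5) proves (iii).

In the general case, keep only the claims with index $i\le n$, and mark the resulting quantities with $n$. As $n\to\infty$, we have $\widehat S^n\uparrow\widehat S$ and
$$R^n(t)=\sup_{s\le t}(X^n(t)-X^n(s))\downarrow R(t),$$
both locally uniformly. Also $\widehat S^n(\infty)\uparrow\widehat S(\infty)$. It follows that $J_i^n\uparrow J_i$ and $\mathbf 1_{\{J_i^n>0\}}\uparrow\mathbf 1_{\{J_i>0\}}$. Hence $K^n(t)\uparrow K(t)$ for $t\le\infty$, and likewise for $K_i^-$. Therefore $L_i^n\to L_i$, and $L^n(t)\to L(t)$ for finite $t$.

In the auxiliary model, similarly, $M^n\uparrow M$, $V^n\downarrow V$ and $U_i^n\downarrow U_i$. So $\mathbf 1_{\{\xi_i>U_i^n\}}\uparrow\mathbf 1_{\{\xi_i>U_i\}}$. Since $D_i$ and $S_i$ are right-continuous, every coordinate on the right of (4.2) converges almost surely. This proves (i). The formula for $M$ in (4.3) follows by monotone convergence.

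For the formula for $K$, we must show that no mass is lost in the limit. The variable $U_i^n$ is independent of $Y_i$, and optional stopping gives $\mathbb EY(u\wedge\tau(a))=c\,\mathbb E(u\wedge\tau(a))\ge0$. By the finite case of (i),
$$\mathbb E(L_i^n+J_i^n)=\mathbb E\big[a_i-Y_i(U_i^n\wedge\xi_i)\big]\le a_i.$$
So for $m\le n$ and $t<\infty$, the nonnegative variable
$$K^n(t)-\sum_{i\le m,\ t_i\le t}(L_i^n+J_i^n)$$
has mean at most $\sum_{i>m,\,t_i\le t}a_i$. Let $n\to\infty$ using Fatou's lemma, and then let $m\to\infty$. This proves (ii) for finite $t$, and hence for $t=\infty$.

To prove (iii), let $F$ be a bounded continuous function of finitely many pairs $(L_i,J_i)$, and let $\beta>0$. Passing to the limit from the finite case gives
$$\mathbb E\big[Fe^{-\beta\widehat S(\infty)}\big]=\mathcal LG(\beta)\,\mathbb E\big[Fe^{-\beta K(\infty)}\big].$$
This extends to all bounded measurable functions $F$ of the pairs. By (ii), $K(\infty)$ is itself a function of the pairs, and (iii) follows. Finally, (4.4) follows from (i)–(iii), because $L_i'+J_i'=a_i-Y_i(U_i)$ on $\{\xi_i>U_i\}$. □

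COROLLARY 4.2. *The set of modified ladder epochs of $\widehat X$ has the same law as the set of ladder epochs of $A(t)-t$. Moreover,*
$$\mathbb P(\sigma=\infty,\ \widehat S(\infty)\le x)=\theta_0(0)\,G(x),\qquad x\ge0.$$

PROOF. The first assertion follows from (4.2). By (4.3), $A(t)-t$ has no ladder epoch exactly when $M(\infty)=0$. On $\{\sigma=\infty\}$ we have $\widehat S(\infty)=L(\infty)$, so Theorem 4.1(iii) applies. □

Thus, given that no claim ever sets a record, the supremum has law $G$ for any pure jump claim process, even a deterministic one.

**5. Cyclically stationary and stationary claims.** We use two forms of the ballot theorem; see Takács [19] and Kallenberg [11]. Let $A$ be a nondecreasing pure jump process with $A(0)=0$.

(B1) If the law of the measure $dA$ on $(0,t]$ is invariant under rotations modulo $t$, then $\mathbb P(A(s)\le s\text{ for all }s\le t\mid A(t))=(1-A(t)/t)^+$.

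(B2) If $A$ has stationary increments and $\bar A=\lim_{t\to\infty}A(t)/t$, then $\mathbb P(A(s)\le s\text{ for all }s)=\mathbb E(1-\bar A)^+$.

THEOREM 5.1. *Suppose that $C$ is a pure jump process and that the law of $dC$ on $(0,t]$ is invariant under rotations modulo $t$. Then, for bounded Borel $f$,*
$$\begin{aligned}&\mathbb E\big[f(\widehat S(t),R(t));\,K(t)=0\ \big|\ C(t)=a\big]\\&\qquad=\mathbb E\Big[\Big(1-\frac{\tau(a)}t\Big)f(D(t),S(t)-a);\ \tau(a)\le t\Big].\end{aligned}\tag{5.1}$$
*In particular, (1.3) holds.*

PROOF. Conditioning on $C(t)=a$ preserves rotation invariance. Given $C$, the $\xi_i$ are independent, and the law of $\xi_i$ depends only on $a_i$. Hence $dA$ is rotation invariant in law, and $A(t)$ has the law of $\tau(a)$.

By Theorem 4.1, the left side of (5.1) equals $\mathbb E[Q_{V(t)}f;M(t)=0]$. On $\{M(t)=0\}$ we have $V(t)=t-A(t)$. By (B1), this expectation is
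$$\mathbb E\big[(1-\tau(a)/t)\,Q_{t-\tau(a)}f;\ \tau(a)\le t\big].$$
Lemma 2.1(ii) completes the proof. □

Now let $C$ be a pure jump process with stationary increments. Define
$$\nu(B)=\mathbb E\,\#\{i:t_i\le1,\ a_i\in B\},\qquad \rho=\frac{\mathbb EC(1)}c=\frac1c\int a\,\nu(da).$$
The measure $\nu$ may be infinite. For a subordinator it is the Lévy measure. We write $J$ for the overshoot at $\sigma$, and interpret $\widehat S(\sigma-)$ as $\widehat S(\infty)$ on $\{\sigma=\infty\}$.

THEOREM 5.2. *Suppose that $\lim_{t\to\infty}C(t)/t\le c$ almost surely. Then $\mathbb P(\sigma<\infty)=\rho$. Almost surely on $\{\sigma<\infty\}$, the time $\sigma$ is itself a modified ladder epoch; in particular, $\sigma>0$. For $x,y,z\ge0$,*
$$\mathbb P\big(\widehat S(\sigma-)\le y,\ J>x,\ R(\sigma-)>z,\ \sigma<\infty\big)=\frac{G(y)}c\int_{x+z}^\infty\nu(u,\infty)\,du.\tag{5.2}$$
*The variable $\widehat S(\sigma-)$ has law $G$ and is independent of the event $\{\sigma<\infty\}$.*

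PROOF. By Theorem 4.1 we may work in the auxiliary model. It has stationary increments, and $\bar A=\lim C(t)/(ct)\le1$ by the law of large numbers for $\tau$. The ergodic theorem gives $\mathbb E\bar A=\mathbb EA(1)=\rho$. Hence (B2) gives $\mathbb P(\sigma<\infty)=\rho$.

Extend the marked points $(t_i,a_i,Y_i)$ to a stationary family on $\mathbb R$, and regard $A$ as a measure. For $s<t_i$, write $s\to i$ if $t_i$ is the first ladder epoch of the auxiliary model started at time $s$. Put
$$\phi_i(w)=w-A\big((t_i-w,t_i)\big),\qquad \bar\phi_i(w)=\sup_{0\le w'\le w}\phi_i(w').$$
With $s=t_i-w$, there is no ladder epoch in $(s,t_i)$ exactly when $A((s,r])\le r-s$ for all $r\in(s,t_i)$. This is equivalent to $\phi_i(w)=\bar\phi_i(w)$, and in that case the undershoot at $t_i$ is $\phi_i(w)$. Thus
$$t_i-w\to i\iff\phi_i(w)=\bar\phi_i(w)<\xi_i.$$

We use the argument behind the ballot theorem. The function $\bar\phi_i$ is Lipschitz, and $\phi_i'=1$ almost everywhere. Consider a point $w>0$ at which $\bar\phi_i$ is differentiable and $\phi_i'(w)=1$. If $\phi_i(w)=\bar\phi_i(w)$, then $\bar\phi_i-\phi_i$ has a minimum at $w$, so $\bar\phi_i'(w)=1$. Otherwise $\bar\phi_i$ is constant to the right of $w$, so $\bar\phi_i'(w)=0$. A change of variables now gives, for Borel $h\ge0$,
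$$\int_0^\infty\mathbf 1_{\{t_i-w\to i\}}\,h(\phi_i(w))\,dw=\int_0^{\xi_i\wedge\bar\phi_i(\infty)}h(u)\,du.\tag{5.3}$$

We claim that $\bar\phi_i(\infty)\ge\xi_i$. Let $B$ be a right-continuous process on $\mathbb R$ with $B(t)-B(s)=A((s,t])-(t-s)$. For fixed $t$, the variables $B(t-n)-B(t)$ are partial sums of a stationary integrable sequence with limiting average $1-\bar A$. On $\{\bar A<1\}$ they tend to $+\infty$. On $\{\bar A=1\}$ we apply to each ergodic component the theorem of Atkinson [2]: the partial sums of a stationary ergodic sequence with mean zero have $0$ as a limit point almost surely. In both cases
$$\limsup_{s\to-\infty}B(s)\ge B(t).$$
This holds almost surely for all rational $t$, and so for all $t$ by right-continuity. Since $\phi_i(w)-\xi_i=B(t_i-w)-B(t_i)$, the claim follows.

Let $g$ be a nonnegative measurable function of an undershoot, a claim size and a path. Stationarity allows us to exchange the starting time and the claim time:
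$$\begin{aligned}\mathbb E\sum_{t_i>0}\mathbf 1_{\{0\to i\}}\,g(U_i,a_i,Y_i)&=\mathbb E\sum_{0<t_i\le1}\int_0^\infty\mathbf 1_{\{t_i-w\to i\}}\,g(\phi_i(w),a_i,Y_i)\,dw\\&=\int\nu(da)\,\mathbb E\int_0^{\tau(a)}g(u,a,Y)\,du.\end{aligned}\tag{5.4}$$
For the first equality, average the starting time over $(0,1]$, split the sum according to $t_i\in(k,k+1]$, and shift the $k$th term by $-k$. The second equality follows from (5.3) and the claim.

Taking $g=1$ shows that a first ladder epoch exists with probability $\int(a/c)\,\nu(da)=\rho$. This equals $\mathbb P(\sigma<\infty)$, so the infimum defining $\sigma$ is almost surely attained when it is finite.

At an independent exponential time of rate $p$, the variables $D$ and $S$ are independent, and $S$ is exponential with parameter $\Phi(p)$. Taking Laplace transforms, letting $p\downarrow0$ and using $\Phi(p)/p\to1/c$, we get
$$\int_0^\infty Q_u(d\ell,dr)\,du=\frac1c\,G(d\ell)\,dr.$$
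Take for $g$ the indicator of $\{D(u)\le y,\ z<S(u)<a-x\}$. By (4.1) and (5.4), the left side of (5.2) equals
$$\frac{G(y)}c\int(a-x-z)^+\,\nu(da),$$
which is the right side. The last assertion follows from (5.2) with $x=z=0$, or equivalently from the same computation with $g=\mathbf 1_{\{D(u)\le y\}}$, together with Corollary 4.2. □

REMARK 5.3. For subordinators, Theorem 5.2 gives Theorem 4.7 and Corollary 4.10 of [10], and the extension to $\rho=1$ in [9]. For ergodic marked point processes it gives the law found in [16]. In general the later ladder steps are not independent copies of the first, and their joint law is the one in Theorem 4.1.

**6. Perturbations with positive jumps.** In this section $Z$ is an arbitrary Lévy process with mean zero, and $\Pi$ is its Lévy measure. We keep the definitions of $G$, $Q_u$, $K$ and $L$, and abbreviate $K=K(\infty)$ and $L=L(\infty)$. Lemma 2.1(i) remains valid. So do the limits $K^n\uparrow K$ and $\widehat S^n(\infty)\uparrow\widehat S(\infty)$ from Section 4, since their proofs did not use the sign of the jumps.

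THEOREM 6.1. (i) *For every pure jump claim process, on $\{K<\infty\}$,*
$$\mathbb P(L\le x\mid K)\ge G(x),\qquad x\ge0.$$

(ii) *Suppose that $Y$ has positive jumps and is not nondecreasing. Then there is a compound Poisson claim process with $\mathbb EC(1)<c$ such that $\mathbb P(\widehat S(\infty)\le x\mid\sigma=\infty)>G(x)$ for some $x$.*

(iii) *Suppose that $Y$ has positive jumps and $G(0)=0$. Then there is a claim process, consisting of one deterministic claim, for which $G$ is not a convolution factor of $\theta$.*

The condition $G(0)=0$ holds whenever $Z$ has unbounded variation ([3], Chapter VI).

PROOF. (i) Condition on $C$, and suppose first that there are finitely many claims. We use induction on their number. With no claims, $K=0$ and $L$ has law $G$.

Let the first claim have size $a$ and occur at time $u$. Let $(K',L')$ be the pair $(K,L)$ for the process $X(u+\cdot)-X(u)$. It is independent of $(\ell,r)=(\widehat S(u-),R(u-))$, which has law $Q_u$. The time $u$ is a modified ladder epoch if and only if $r<a$. The later modified ladder epochs are those of the shifted process at which its dual exceeds $r-a$. With $k=a+K'$, it follows that
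$$(K,L)=\begin{cases}(\ell+k-r,\ L'),&r<k,\\(0,\ \ell+(L'+k-r)^+),&r\ge k.\end{cases}$$
In the first case $K>0$, and the required inequality follows from the induction hypothesis.

For the second case, realize $(\ell,r)$ as $(D(u),S(u))$ for a copy of $Y$ independent of $(K',L')$. Let $T=\inf\{s:S(s)\ge k\}$, so that $\{r\ge k\}=\{T\le u\}$. Quasi-left-continuity gives $Y(T)=S(T)$. Put $O=Y(T)-k\ge0$ and $\tilde r=r-k-O$. Given $(K',T,O)$ with $T\le u$, the pair $(\ell,\tilde r)$ has law $Q_{u-T}$.

By the induction hypothesis we can construct $L''\ge L'$ with law $G$, independent of $K'$ and of this copy of $Y$. On $\{T\le u\}$,
$$L\le\ell+(L''-O-\tilde r)^+\le\ell+(L''-\tilde r)^+.\tag{6.1}$$
By Lemma 2.1(i) with $s\to\infty$, the right side has conditional law $G$. This completes the induction.

For general $C$, let $F\ge0$ be continuous with compact support in $[0,\infty)$, and let $f$ be bounded, continuous and nondecreasing on $[0,\infty]$. The finite case gives
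$$\mathbb E[F(K^n)f(L^n)]\le\mathbb E[F(K^n)]\int f\,dG.$$
Letting $n\to\infty$ proves (i).

(ii) Choose $a>0$ with $\Pi(2a,\infty)>0$. Let $C$ be $a$ times a Poisson process of rate less than $c/a$. Then $\mathbb P(\sigma=\infty)>0$. Otherwise the strong Markov property would give infinitely many i.i.d. positive ladder steps, although $\widehat X$ drifts to $-\infty$.

Apply the argument above at the first claim. Now $(K',L')$ has the law of $(K,L)$ and satisfies (i). With positive probability $K'=0$, so that $k=a$. With positive probability, $Y$ also stays in $(-a,a)$ until it makes a jump larger than $2a$ before time $u$. In that case $T\le u$ and $O>0$.

Since $Y$ is not nondecreasing, $G$ has unbounded support, so $L''>\tilde r$ with positive conditional probability. The second inequality in (6.1) is therefore strict with positive probability. Since $\{T\le u\}$ corresponds to $\{K=0\}=\{\sigma=\infty\}$, this proves (ii).

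(iii) First note that $G(b)>0$ for all $b>0$. Otherwise the strong Markov property would make $Y$ unbounded below.

Choose $b$ with $\Pi(5b,\infty)>0$, and let $\theta_u$ be the survival probability for one claim of size $3b$ at time $u$. Then
$$\widehat S(\infty)=\max\Big\{\sup_{s\le u}(-Y(s)),\ 3b-Y(u)+L'\Big\},$$
where $L'$ has law $G$ and is independent of $Y$ on $[0,u]$.

Suppose that $\theta_u=G*\eta_u$ for every $u>0$, with $\eta_u$ a probability measure. It must be carried by $[0,\infty)$. For $0<\varepsilon<b$ we have $\theta_u(\varepsilon)\le G(\varepsilon)\eta_u[0,b]$ and $\theta_u(2b)\ge G(b)\eta_u[0,b]$. Hence
$$G(b)\,\theta_u(\varepsilon)\le G(\varepsilon)\,\theta_u(2b).\tag{6.2}$$

For small $u$ we have $\theta_u(2b)\le\mathbb P(Y(u)\ge b)\le\kappa u$, with a constant $\kappa$ that does not depend on $\varepsilon$. On the other hand, $\widehat S(\infty)\le\varepsilon$ if $L'\le b$, if $Y$ has a jump larger than $5b$ before $u$, and if $Y$ with all such jumps removed stays in $[-\varepsilon,\varepsilon]$ up to time $u$. These three events are independent, so
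$$\theta_u(\varepsilon)\ge G(b)\,\Pi(5b,\infty)\,u+o(u).$$
Divide (6.2) by $u$, let $u\downarrow0$, and then let $\varepsilon\downarrow0$. We obtain $G(b)^2\,\Pi(5b,\infty)\le\kappa G(0)=0$, a contradiction. □

Apart from the trivial case of nondecreasing $Y$, the conclusion of Theorem 4.1(iii) therefore holds for all pure jump claim processes if and only if the perturbation has no positive jumps. The negative result in [9] concerned processes that do not creep upwards. Theorem 6.1 also covers those that do, such as a Brownian motion with added positive jumps.

## REFERENCES

[1] Asmussen, S. and Schmidt, V. (1995). Ladder height distributions with marks. *Stochastic Process. Appl.* **58** 105–119.

[2] Atkinson, G. (1976). Recurrence of co-cycles and random walks. *J. London Math. Soc. (2)* **13** 486–488.

[3] Bertoin, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[4] Boxma, O. and Kella, O. (2012). Decomposition results for stochastic storage processes and queues with alternating Lévy inputs. arXiv:1210.2213.

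[5] Dufresne, F. and Gerber, H. U. (1991). Risk theory for the compound Poisson process that is perturbed by diffusion. *Insurance Math. Econom.* **10** 51–59.

[6] Furrer, H. (1998). Risk processes perturbed by $\alpha$-stable Lévy motion. *Scand. Actuar. J.* 59–74.

[7] Gaver, D. P. (1962). A waiting line with interrupted service, including priorities. *J. Roy. Statist. Soc. Ser. B* **24** 73–90.

[8] Geček Tuđen, I. (2017). Distribution of suprema for generalized risk processes. arXiv:1704.07340.

[9] Geček Tuđen, I. and Vondraček, Z. (2014). A distributional equality for suprema of spectrally positive Lévy processes. arXiv:1403.0431.

[10] Huzak, M., Perman, M., Šikić, H. and Vondraček, Z. (2004). Ruin probabilities and decompositions for general perturbed risk processes. *Ann. Appl. Probab.* **14** 1378–1397.

[11] Kallenberg, O. (1999). Ballot theorems and sojourn laws for stationary processes. *Ann. Probab.* **27** 2011–2019.

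[12] Kella, O. and Whitt, W. (1991). Queues with server vacations and Lévy processes with secondary jump input. *Ann. Appl. Probab.* **1** 104–117.

[13] Li, S. and Garrido, J. (2005). The Gerber–Shiu function in a Sparre Andersen risk process perturbed by diffusion. *Scand. Actuar. J.* 161–186.

[14] Miyazawa, M. and Schmidt, V. (1993). On ladder height distributions of general risk processes. *Ann. Appl. Probab.* **3** 763–776.

[15] Rogers, L. C. G. and Pitman, J. W. (1981). Markov functions. *Ann. Probab.* **9** 573–582.

[16] Schmidli, H. (2001). Distribution of the first ladder height of a stationary risk process perturbed by $\alpha$-stable Lévy motion. *Insurance Math. Econom.* **28** 13–20.

[17] Song, R. and Vondraček, Z. (2008). On suprema of Lévy processes and application in risk theory. *Ann. Inst. H. Poincaré Probab. Statist.* **44** 977–986.

[18] Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.* **82** 323–339.

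[19] Takács, L. (1967). *Combinatorial Methods in the Theory of Stochastic Processes*. Wiley, New York.

[20] Zhang, Z., Yang, H. and Yang, H. (2013). On a Sparre Andersen risk model perturbed by a spectrally negative Lévy process. *Scand. Actuar. J.* 213–239.
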